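\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\RR{{\mathbb R}}
\newcommand\E{\operatorname{\mathbb E{}}}
\newcommand\Var{\operatorname{Var}}
\newcommand\ub{\bar u}
\newcommand\dd{\,\mathrm{d}}
\renewcommand{\Pr}{{\mathbb P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{The limiting {\tt QuickSort} distribution is unimodal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bollob\'as, Fill and Riordan~\cite{BFR} showed that the point probabilities of the number of key comparisons made by {\tt QuickSort} are described, after scaling, by the density $f$ of the R\'egnier--R\"osler limit law. No formula for $f$ is known, and it has remained open whether $f$ has only one peak. We prove that $f'$ has exactly one zero. We also give an elementary function that is uniformly within $0.012$ of $f$. It follows that, for large $n$, the distribution of the number of comparisons is itself unimodal within any fixed number of standard deviations of its mean.
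\end{abstract}

\section{Introduction}

To sort $n$ distinct keys, {\tt QuickSort} chooses one of them uniformly at random, spends $n-1$ comparisons splitting the others into those below it and those above it, and then treats the two parts in the same way. Write $Q_n$ for the total number of comparisons, and $q_n$ for its mean. R\'egnier~\cite{Reg} and R\"osler~\cite{Roesler} proved that $(Q_n-q_n)/n$ converges in distribution to a random variable $Q$. Among laws with mean zero and finite variance, that of $Q$ is the only fixed point of the map
\begin{equation}\label{Tdef}
 T:\ \mathcal L(X)\mapsto \mathcal L\bigl(UX+(1-U)X'+C(U)\bigr).
\end{equation}
Here $X'$ is a copy of $X$, the variable $U$ is uniform on $(0,1)$, the three are independent, and
\[
 C(u)=1+2u\log u+2(1-u)\log(1-u).
\]

Tan and Hadjicostas~\cite{TH} showed that $Q$ has a density $f$. Fill and Janson~\cite{FJ2} proved that $f$ is smooth and everywhere positive, with $f\le16$ and $|f'|\le 2466$, and Zacharovas~\cite{Zach} proved that it is analytic. For its tails see Knessl and Szpankowski~\cite{KS}, Janson~\cite{Janson}, and Fill and Hung~\cite{FH}. Answering a question from~\cite{FJ1}, Bollob\'as, Fill and Riordan~\cite{BFR} proved the local limit theorem
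\[
 \Pr(Q_n=x)=n^{-1}f((x-q_n)/n)+O(n^{-1-\varepsilon}).
\]

So the histogram of $Q_n$ looks like the graph of $f$, and one would like to know what that graph looks like. Numerical work~\cite{ES,TH} suggests a single peak. Whether $f$ really is unimodal is a question that we believe goes back to Fill and Janson. The results above do not even show that it has finitely many local maxima. Our main theorem answers the question.

\begin{theorem}\label{th1}
There is a number $x_*$ such that $f'(x)>0$ for all $x<x_*$ and $f'(x)<0$ for all $x>x_*$. Moreover,
\[
 -0.32<x_*<-0.22,\qquad 0.66<f(x_*)<0.7,\qquad f''(x_*)<0,
\]
and we have $f'\ge 2f$ on $(-\infty,-0.8]$ and $f'\le-\frac34f$ on $[0.17,\infty)$.
\end{theorem}

Combining this with the decompositions of $Q_n$ found in~\cite{BFR}, we obtain a statement about the algorithm itself.

\begin{theorem}\label{th2}
Fix $K>1$. For all large $n$ there is a most probable value $m_n=q_n+(x_*+o(1))n$ of $Q_n$ with the following property. On the integers $x$ with $|x-q_n|\le Kn$, the probability $\Pr(Q_n=x)$ is strictly increasing for $x\le m_n$ and strictly decreasing for $x\ge m_n+1$.
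\end{theorem}

Some restriction on $x$ is necessary. The values $4,5,6$ of $Q_4$ have probabilities in the ratio $3:1:2$. By induction, so do the three largest values of $Q_n$ for every $n\ge4$, since for $n\ge5$ these require an extreme first pivot. Thus $Q_n$ is not unimodal for any $n\ge4$.

The usual routes to unimodality seem to be closed. The map $T$ does not preserve log-concavity, since it sends a narrow bump to something close to the law of $C(U)$, whose density has an inverse square-root singularity. Yamazato's theorem~\cite{Yam} on self-decomposable laws does not apply, because $Q$ is not infinitely divisible (Proposition~\ref{notID}).

Our starting point is the idea, made quantitative by Fill and Janson~\cite{FJ3}, of approaching $f$ by iterating $T$. We begin with an explicit density $f_0$ that $T$ hardly moves. In Fourier space, the value of the next iterate at frequency $s$ depends only on lower frequencies. This lets us show that \emph{every} iterate $T^kf_0$ stays close to $f_0$, together with its first two derivatives. In particular, all the iterates have the right shape on the interval $[-1.3,1.23]$.

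An additive estimate says nothing about the sign of $f'$ in the tails, where $f'$ is tiny. The key to the tails is that a one-sided bound on the logarithmic derivative, valid on a half-line, survives an application of $T$, except that the half-line recedes by a bounded distance. The strip that is lost lies inside $[-1.3,1.23]$, where the Fourier estimate restores the bound. So the two arguments together can be repeated for ever.

The proof has a finite numerical part, collected in Tables~\ref{tab1} and~\ref{tab2}. These contain 21 values of an explicit sum of elementary functions, and data on two explicit densities at ten points. All discretization errors are bounded in the text. The entries were evaluated in ordinary decimal arithmetic, not interval arithmetic, and are used with a margin. A few lines of code will reproduce them.

In Section~\ref{sec_prelim} we quote some standard results and define $f_0$. In Section~\ref{sec_defect} we bound the distance from $f_0$ to $Tf_0$, and in Section~\ref{sec_stab} its distance to all later iterates. Section~\ref{sec_core} contains the tail argument, and Section~\ref{sec_complete} completes the proof of Theorem~\ref{th1}. Theorem~\ref{th2} is proved in Section~\ref{sec_discrete}. We close by discussing stronger shape properties.

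\section{Preliminaries}\label{sec_prelim}

Throughout, $\ub=1-u$. We use the letter $T$ also for the action of \eqref{Tdef} on densities and on characteristic functions, so that
\begin{equation}\label{Tchar}
 T\psi(s)=\int_0^1\psi(us)\psi(\ub s)e^{isC(u)}\dd u .
\end{equation}
With $v=u-\ub$ we have
\begin{equation}\label{Cseries}
 C(u)=1-2\log2+\sum_{k\ge1}\frac{v^{2k}}{k(2k-1)},
\end{equation}
and $-0.387<C(u)\le1$.

\subsection{Some standard results}

R\"osler~\cite{Roesler} proved that the iterates under $T$ of any law with mean zero and finite variance converge weakly to the law of $Q$. The variable $C(U)$ has mean $0$ and variance $\sigma^2/3$, where $\sigma^2=\Var Q=7-2\pi^2/3=0.4202637\ldots$.

We shall need Efron's monotonicity theorem~\cite{Efron}.

\begin{theorem}\label{Efron}
Let $X_1$ and $X_2$ be independent with log-concave densities, and let $H$ be bounded and non-decreasing in each variable. Then $\E[H(X_1,X_2)\mid X_1+X_2=z]$ is a non-decreasing function of $z$.\qed
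\end{theorem}

We shall also use, twice, the error bound for the trapezoidal rule; see Trefethen and Weideman~\cite[Theorem~5.1 and its proof]{TW}.

\begin{theorem}\label{trap}
Let $G$ be continuous on the strip $|\Im z|\le a$ and analytic inside it, and suppose that $G(z)=O(|z|^{-2})$ there as $|z|\to\infty$. If $\int_\RR|G(x\pm ia)|\dd x\le K$, then for any $h>0$,
\[
 \Bigl|h\sum_{j\in\mathbb Z}G(jh)-\int_\RR G(x)\dd x\Bigr|\le\frac{2K}{e^{2\pi a/h}-1}.\qquad\qed
\]
\end{theorem}

\subsection{An approximate fixed point}

Let $\omega(s)=\sqrt{1-0.3is}$, with the principal branch, and set
\[
 (p_1,\lambda_1,a_1)=(\tfrac23,\,14.1,\,2.235),\qquad (p_2,\lambda_2,a_2)=(\tfrac13,\,24,\,3.36).
\]
Define
\begin{equation}\label{phi0}
 \phi_0(s)=\sum_{j=1}^2p_j\exp\bigl(\lambda_j(1-\omega(s))-ia_js\bigr).
\end{equation}
This is the characteristic function of a mixture of two shifted inverse Gaussian laws. Its density is $f_0=g_1+g_2$, where, with $\mu_j=0.15\lambda_j$ and $y=x+a_j$,
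\begin{equation}\label{gj}
 g_j(x)=\frac{p_j\mu_j}{\sqrt{0.3\pi y^3}}\exp\Bigl(-\frac{(y-\mu_j)^2}{0.3y}\Bigr)\quad\text{for }y>0,
\end{equation}
and $g_j(x)=0$ otherwise. The mixture has mean exactly $0$ and variance $0.4203$. The parameters were found by fitting, but their origin plays no part in the proof.

The moment generating function $M(t)=\phi_0(-it)$ is finite and log-convex for $t\le10/3$. Substituting in \eqref{phi0} gives
\begin{equation}\label{Mvals}
\begin{gathered}
 M(3)<200,\qquad M(-3)<3.53,\\
 M(\tfrac53)M(-\tfrac53)<4,\qquad M(\tfrac{10}3)M(-\tfrac{10}3)<e^{14}.
\end{gathered}
\end{equation}

For $s\ge0$ write $\omega(s)=p-iq$, so that $q=\sqrt{p^2-1}$ and $0.3s=2pq$. Put $P(s)=p-1$. Then $|\phi_0(s)|\le\sum_jp_je^{-\lambda_jP(s)}$.

\begin{lemma}\label{Aint}
We have $\int_0^\infty|\phi_0(s)|\dd s\le2.31$ and $\int_0^\infty s|\phi_0(s)|\dd s\le3.75$.
\end{lemma}
\begin{proof}
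The inverse function of $P$ is
\[
 S(z)=\tfrac{20}{3}(1+z)\sqrt{z(2+z)}\le\tfrac{20}3\sqrt{2z}\,(1+z)(1+z/4).
\]
If $Z$ is exponential with rate $\lambda$, then integration by parts gives
\begin{align*}
 \int_0^\infty e^{-\lambda P(s)}\dd s&=\E S(Z)\le\frac{10}3\sqrt{\frac{2\pi}\lambda}\Bigl(1+\frac{15}{8\lambda}+\frac{15}{16\lambda^2}\Bigr),\\
 \int_0^\infty se^{-\lambda P(s)}\dd s&=\tfrac12\E S(Z)^2=\frac{200}9\Bigl(\frac2\lambda+\frac{10}{\lambda^2}+\frac{24}{\lambda^3}+\frac{24}{\lambda^4}\Bigr).
\end{align*}
These are less than $2.532$ and $4.474$ for $\lambda=14.1$, and less than $1.842$ and $2.278$ for $\lambda=24$.
\end{proof}

\section{Bounding the defect}\label{sec_defect}

We call $\rho=T\phi_0-\phi_0$ the \emph{defect}. In this section we bound three integrals of $|\rho|$. High frequencies can be handled crudely.

\begin{lemma}\label{high}
For $s\ge14$ we have $|\rho(s)|\le5.8\cdot10^{-4}(14/s)^8$.
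\end{lemma}
\begin{proof}
We have $P'(s)=0.3/(4q+2/q)$, which increases up to $s_0=\sqrt3/0.3$ and decreases afterwards. Hence, for $r,r'\ge0$,
\[
 P(r+r')-P(r)-P(r')=\int_0^r\bigl(P'(r'+t)-P'(t)\bigr)\dd t\le s_0P'(s_0)-P(s_0).
\]
The right side equals $\sqrt{3/32}-\sqrt{3/2}+1<0.082$. Since $|\phi_0|\le e^{-14.1P}$ and $e^{14.1\cdot0.082}<3.2$, it follows from \eqref{Tchar} that $|\rho|\le4.2e^{-14.1P}$. At $s=14$ this is less than $5.8\cdot10^{-4}$. Finally, $14.1\,sP'(s)=14.1\,pq^2/(2q^2+1)$ is increasing in $s$ and exceeds $8$ at $s=14$.
\end{proof}

At lower frequencies we evaluate $\rho$ at finitely many points. Let $F_s(u)$ be the integrand in \eqref{Tchar} with $\psi=\phi_0$, let $u_k=1/(1+2^{-k/2})$, and set
\begin{equation}\label{rhot}
 \tilde\rho(s)=\frac{\log2}2\sum_{k\in\mathbb Z}u_k(1-u_k)F_s(u_k)-\phi_0(s).
\end{equation}
As $|F_s(u_k)|\le1$, the terms with $|k|>50$ contribute less than $10^{-7}$. Table~\ref{tab1} gives the values of $|\tilde\rho|$ that we need. As check values, $\tilde\rho(4)/\phi_0(4)\approx-0.0029-0.0034i$ and $\tilde\rho(8)/\phi_0(8)\approx-0.072+0.129i$.

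\begin{table}[ht]
\centering\small
\begin{tabular}{c|ccccccccccc}
$j$&1&2&3&4&5&6&7&8&9&10&11\\\hline
$10^5|\tilde\rho(2j/3)|$&0.5&6.3&25&51&64&51&21&30&62&81&86\\
$b_j$&1&8&28&54&67&54&24&33&65&84&89\\[6pt]
$j$&12&13&14&15&16&17&18&19&20&21\\\hline
$10^5|\tilde\rho(2j/3)|$&81&70&57&44&32&23&16&11&8&5\\
$b_j$&84&73&60&47&35&26&19&14&11&9
\end{tabular}
\caption{Values of \eqref{rhot}, to within $1$ (to within $0.2$ for $j\le2$), and the bounds $b_j$ that we use.}\label{tab1}
\end{table}

\begin{lemma}\label{samples}
For $1\le j\le21$ we have $|\rho(2j/3)|\le10^{-5}b_j$.
\end{lemma}
\begin{proof}
By Table~\ref{tab1}, it suffices to show that $|\rho(s)-\tilde\rho(s)|$ is less than $10^{-5}$ for $0<s\le14$, and less than $10^{-10}$ for $0<s\le4/3$.

Substituting $u=1/(1+e^{-\xi})$ gives $T\phi_0(s)=\int_\RR u\ub F_s(u)\dd\xi$, and the sum in \eqref{rhot} is the trapezoidal rule for this integral with step $\frac12\log2$. The substitution maps the strip $|\Im\xi|\le\pi/2$ into the disc $|u-\frac12|\le\frac12$. The function $F_s$ is continuous on this disc and analytic inside it. On each edge of the strip, $\int|u\ub|=\pi/2$. So Theorem~\ref{trap} gives
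\begin{equation}\label{quaderr}
 |\rho(s)-\tilde\rho(s)|\le\frac{\pi\max|F_s|}{e^{2\pi^2/\log2}-1}\le\pi e^{-28.4}\max|F_s|,
\end{equation}
where the maximum is over the boundary circle.

By the symmetry between $u$ and $\ub$, we may take $u=e^{-i\alpha}\cos\alpha$ with $0\le\alpha\le\pi/2$. Put $t=s\sin\alpha\cos\alpha\le7$. Then $\Im(\ub s)=t$, so $|\phi_0(\ub s)|\le M(-t)$. Also,
\[
 \omega(us)^2=1-0.3t-0.3is\cos^2\alpha .
\]
Let $t_0=5/3$ if $\alpha\le\pi/4$ (in which case $s\cos^2\alpha\ge t$), and let $t_0=10/3$ otherwise. From $2(\Re\omega)^2=|\omega^2|+\Re\omega^2$ we get $\Re\omega(us)\ge\sqrt{1-0.3\min(t,t_0)}$. Since $a_1,a_2>2$, this gives
\[
 |\phi_0(us)|\le M(\min(t,t_0))\,e^{-2(t-t_0)_+}.
\]
Now $M(t)M(-t)$ is increasing on $[0,10/3]$. Also $M(-t)e^{-2t}$ is decreasing on $[0,7]$, as each of its two terms is. Hence $|\phi_0(us)\phi_0(\ub s)|\le M(t_0)M(-t_0)$.

Finally,
\[
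 -\Im C(u)=2\alpha+\sin2\alpha\,\log\cot\alpha-\pi\sin^2\alpha .
\]
This is odd about $\alpha=\pi/4$ and vanishes at $0$. Its derivative $2\cos2\alpha\log\cot\alpha-\pi\sin2\alpha$ is decreasing on $(0,\pi/4)$. Its maximum is $0.989\ldots$, near $\alpha=0.31$. So it is at most $1$ for $\alpha\le\pi/4$, and at most $0$ for $\alpha\ge\pi/4$.

By \eqref{Mvals} we conclude that $|F_s|\le4e^{14}$. If $s\le4/3$ then $t<5/3$ for every $\alpha$, so $|F_s|\le4e^{s}$. Now apply \eqref{quaderr}.
\end{proof}

Since $\rho$ is analytic in a wide strip, these samples control its integrals. Let
\[
 w(s)=1+22/s^2 .
\]

\begin{lemma}\label{defect}
We have
\[
 \int_0^\infty w|\rho|\dd s\le0.0175,\qquad\int_0^\infty s|\rho|\dd s\le0.136,\qquad\int_0^\infty s^2|\rho|\dd s\le1.6 .
\]
\end{lemma}
\begin{proof}
Both laws in the definition of $\rho$ have mean zero. Comparing their variances gives $\rho(s)=\frac16(0.4203-\sigma^2)s^2+O(s^3)$. Thus
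\[
 G(s)=w(s)^2\rho(s)\rho(-s)
\]
is even and analytic for $|\Im s|<10/3$. It equals $w^2|\rho|^2$ on $\RR$, and $G(0)<(1.4\cdot10^{-4})^2$. We apply Theorem~\ref{trap} with $a=3$ and $h=2/3$.

Let $x$ be real. For $\frac12\le u\le1$ we have $\Re\omega(u(x-3i))\ge\sqrt{0.075|x|}$ and $\omega(-3iu)\le0.75$. Therefore $|\phi_0(u(x-3i))|\le M(3u)\chi(x)$, where
\[
 \chi(x)=\min\Bigl\{1,\ \exp\bigl(-14.1(\sqrt{0.075|x|}-0.75)\bigr)\Bigr\},\qquad\int_\RR\chi<19 .
\]
By log-convexity, $M(ut)M(\ub t)\le M(t)$. One of $u$ and $\ub$ is at least $\frac12$, so \eqref{Tchar} and \eqref{Mvals} give
\begin{align*}
 |\rho(x-3i)|&\le(1+e^3)M(3)\chi(x)\le4220\,\chi(x),\\
 |\rho(x+3i)|&\le(1+e^{3\cdot0.387})M(-3)\le15 .
\end{align*}
The same argument shows that $G$ decays rapidly throughout the strip. Also,
\[
 |w(x\pm3i)|^2=1+44(x^2+2)/(x^2+9)^2<2.6 .
\]
So we may take $K=2.6\cdot4220\cdot15\cdot19$, and then $K/(e^{9\pi}-1)<1.7\cdot10^{-6}$. Hence
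\[
 \int_0^\infty w^2|\rho|^2\dd s\le\frac13G(0)+\frac23\sum_{j\ge1}G(2j/3)+1.7\cdot10^{-6}.
\]
By Lemma~\ref{samples}, the terms with $0\le j\le21$ contribute at most
\[
 \frac13G(0)+\frac23\cdot10^{-10}\sum_{j=1}^{21}\Bigl(1+\frac{49.5}{j^2}\Bigr)^2b_j^2<1.57\cdot10^{-5}.
\]
By Lemma~\ref{high}, the other terms contribute less than $4\cdot10^{-7}$. Thus $\int_0^\infty w^2|\rho|^2<0.0043^2$.

On $(0,14]$ we have $w\ge1.112$. By Cauchy--Schwarz, this interval contributes at most
\[
 0.0043\sqrt{14},\qquad\frac{0.0043}{1.112}\sqrt{14^3/3},\qquad\frac{0.0043}{1.112}\sqrt{14^5/5}
\]
to the three integrals. These are less than $0.0161$, $0.117$ and $1.27$. By Lemma~\ref{high}, the interval $[14,\infty)$ contributes at most $0.0013$, $0.019$ and $0.32$.
\end{proof}

\section{Stability under iteration}\label{sec_stab}

Write $f_k=T^kf_0$ and $\phi_k=T^k\phi_0$. We now show that a small defect keeps all the iterates close to $f_0$.

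\begin{theorem}\label{approx}
Let $g$ be $f$, or any one of the densities $f_k$. Then $g$ is twice continuously differentiable, and on the whole of $\RR$,
\begin{equation}\label{close}
 |g-f_0|\le0.012,\qquad|g'-f_0'|\le0.096,\qquad|g''-f_0''|\le1.1 .
\end{equation}
Moreover, $f_k\to f$ and $f_k'\to f'$ uniformly.
\end{theorem}

The proof uses a weight that absorbs the propagation of errors from lower to higher frequencies. Let
\[
 A=\frac73,\qquad W(r)=2-\frac{28}{9r}+\frac{44}{r^2},
\]
so that $1\le W\le2w$ on $(0,\infty)$.

\begin{lemma}\label{weight}
If $0\le\Psi\le1$ and $\int_0^\infty\Psi\le A$, then for all $r>0$,
\[
 2\int_0^\infty\frac{W(r+t)}{r+t}\Psi(t)\dd t\le W(r)-1 .
\]
\end{lemma}
\begin{proof}
The function $W(x)/x$ is positive and decreasing, so the left side is largest when $\Psi$ is the indicator function of $[0,A]$. Put $z=A/(r+A)$ and $\gamma=44/A^2>70/9$. Then
\begin{align*}
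 W(r)-1-2\int_r^{r+A}\frac{W(x)}x\dd x&=1+\gamma z^2+\frac{4z}{3(1-z)}-\frac{8z}3+4\log(1-z)\\
 &=1-\frac{16}3z+\Bigl(\gamma-\frac23\Bigr)z^2+\sum_{k\ge3}\Bigl(\frac43-\frac4k\Bigr)z^k,
\end{align*}
which is at least $(1-8z/3)^2\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
By the symmetry between $u$ and $\ub$,
\[
 \phi_{j+1}(s)-\phi_0(s)=\rho(s)+\int_0^1(\phi_j-\phi_0)(us)\,(\phi_j+\phi_0)(\ub s)\,e^{isC(u)}\dd u .
\]
Let $B_k=\max_{j\le k}|\phi_j-\phi_0|$ and $\Psi_k=\min\{1,|\phi_0|+B_k/2\}$. Then $B_0=0$, $B_k\le B_{k+1}$, and for $s>0$,
\begin{equation}\label{Brec}
 B_{k+1}(s)\le|\rho(s)|+\frac2s\int_0^sB_k(r)\Psi_k(s-r)\dd r .
\end{equation}
All integrals below are over $(0,\infty)$. We claim that $\int WB_k<\infty$ and
\begin{equation}\label{Bints}
 \int B_k\le0.035,\qquad\int sB_k\le0.3,\qquad\int s^2B_k\le3.3 .
\end{equation}
Suppose that this holds for some $k$. By Lemma~\ref{Aint}, $\int\Psi_k\le A$ and $\int s\Psi_k\le3.9$. Multiply \eqref{Brec} by $W(s)$ and integrate. Lemma~\ref{weight} gives
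\[
 \int WB_{k+1}\le\int W|\rho|+\int(W-1)B_k<\infty .
\]
Since $B_k\le B_{k+1}$ and $W\ge1$, it follows from Lemma~\ref{defect} that
\[
 \int B_{k+1}\le\int W|\rho|\le2\int w|\rho|\le0.035 .
\]
Multiplying \eqref{Brec} by $s$ or by $s^2$ instead, we obtain
\begin{align*}
 \int sB_{k+1}&\le0.136+2A\cdot0.035<0.3,\\
 \int s^2B_{k+1}&\le1.6+2(0.3A+0.035\cdot3.9)<3.3 .
\end{align*}
This proves the claim.

By monotone convergence, $B=\lim B_k$ also satisfies \eqref{Bints}. The functions $\phi_k$ converge pointwise to the characteristic function $\phi$ of $Q$, so $|\phi-\phi_0|\le B$. Fourier inversion now gives $|g^{(j)}-f_0^{(j)}|\le\pi^{-1}\int s^jB$ for $j=0,1,2$, which implies \eqref{close}. The last statement follows by dominated convergence.
\end{proof}

\section{The core tail argument}\label{sec_core}

Let $g$ be a bounded density, and let $X$ and $X'$ be independent with density $g$. For $\frac12<u<1$, the density of $uX+\ub X'$ is $[g,g]_u$, where
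\[
 [g,h]_u(z)=\int_\RR g(z+\ub t)\,h(z-ut)\dd t .
\]
It is continuous and at most $2\sup g$, and
\begin{equation}\label{Tdens}
 Tg(x)=2\int_{1/2}^1[g,g]_u(x-C(u))\dd u .
\end{equation}
The next lemma assumes nothing about the shape of $g$ to the right of $L$. This matters, since every part of $g$ contributes to the tails of $Tg$.

\begin{lemma}\label{core}
Let $\theta>0$ and $L\ge0$. Suppose that $e^{-\theta y}g(y)$ is non-decreasing on $(-\infty,0]$, and that $g\ge g(0)$ on $[0,L]$. For $\frac12<u<1$ put $v=u-\ub$, $\alpha=e^{-\theta L\ub/u}$, $\beta=e^{-\theta Lu/\ub}$ and
\[
 \delta(u)=\frac{u\ub}{\theta v}\log\frac{1+v\beta/\ub}{1-v\alpha/u}.
\]
Then $e^{-\theta z}[g,g]_u(z)$ is non-decreasing on $(-\infty,-\delta(u)]$.
\end{lemma}
\begin{proof}
Let $k(y)$ equal $e^{\theta y}$ for $y\le0$, equal $1$ for $0<y\le L$, and vanish for $y>L$. Let $h(y)$ equal $e^{-\theta y}g(y)$ for $y\le0$ and $g(0)$ for $y>0$. Then $k$ is log-concave and integrable, while $h$ is bounded and non-decreasing. Moreover, $g=kh+r$, where $r\ge0$ vanishes on $(-\infty,0]$. We expand $[g,g]_u(z)$, for $z<0$, into four terms, and show that each has the stated property.

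The term $[r,r]_u(z)$ is zero. Next,
\[
 [kh,r]_u(z)=\frac1u\int_0^\infty g\Bigl(\frac{z-\ub y}u\Bigr)r(y)\dd y .
\]
Only negative arguments of $g$ occur here, so this is non-decreasing after multiplication by $e^{-\theta z/u}$. It is therefore non-decreasing after multiplication by $e^{-\theta z}$. The term $[r,kh]_u$ is treated in the same way.

Finally, let $Y$ and $Y'$ be independent with density proportional to $k$. Then
\[
 [kh,kh]_u(z)=[k,k]_u(z)\ \E\bigl[h(Y)h(Y')\mid uY+\ub Y'=z\bigr],
\]
and the last factor is non-decreasing by Theorem~\ref{Efron}. It remains to consider $\psi=[k,k]_u$. Split the integral according to whether both arguments are negative or one of them lies in $[0,L]$. For $z<0$ this gives
\[
 \theta\psi(z)=\Bigl(\frac1v+\frac{1-\alpha}{\ub}\Bigr)e^{\theta z/u}-\Bigl(\frac1v-\frac{1-\beta}u\Bigr)e^{\theta z/\ub}.
\]
Hence
\[
 \psi'(z)-\theta\psi(z)=\Bigl(\frac1v-\frac\alpha u\Bigr)e^{\theta z/u}-\Bigl(\frac1v+\frac\beta\ub\Bigr)e^{\theta z/\ub},
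\]
and this is non-negative exactly when $z\le-\delta(u)$.
\end{proof}

We need two cases of the lemma, one for each tail.

\begin{corollary}\label{tails}
Let $g$ be a bounded density, and let $a,b\in\RR$.

\textup{(i)} If $e^{-2x}g(x)$ is non-decreasing on $(-\infty,a]$ and $g\ge g(a)$ on $[a,a+1.2]$, then $e^{-2x}Tg(x)$ is non-decreasing on $(-\infty,a-0.5]$.

\textup{(ii)} If $e^{3x/4}g(x)$ is non-increasing on $[b,\infty)$, then $e^{3x/4}Tg(x)$ is non-increasing on $[b+1.06,\infty)$.
\end{corollary}
\begin{proof}
For (i), apply Lemma~\ref{core} to $g(a+\cdot)$ with $\theta=2$ and $L=1.2$. By \eqref{Tdens}, it suffices to show that $\delta(u)\le0.5+C(u)$ for all $u$. We use the inequalities $\log(1+x)\le x$, $-\log(1-x)\le x/(1-x)$ and $1/\alpha\ge1+\theta L\ub/u$. They give
\[
 \theta\delta(u)\le u\beta+\frac{\ub}{1/\alpha-v/u}\le u\Bigl(e^{-\theta L}+\frac1{1+\theta L}\Bigr)<0.4u .
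\]
Thus, by \eqref{Cseries},
\[
 \delta(u)\le(1+v)/10\le0.11+v^2\le0.5+C(u).
\]

For (ii), apply the lemma to $g(b-\cdot)$ with $\theta=3/4$ and $L=0$. This time it suffices to show that $C(u)+\delta(u)\le1.06$. As $\alpha=\beta=1$,
\[
 \delta(u)=\frac43\cdot\frac{2u\ub}v\log\frac u\ub=\frac43\Bigl(1-\sum_{k\ge1}\frac{2v^{2k}}{4k^2-1}\Bigr).
\]
So, by \eqref{Cseries},
\[
 C(u)+\delta(u)=\frac73-2\log2+\sum_{k\ge1}\frac{(3-2k)v^{2k}}{3k(4k^2-1)}\le\frac73-2\log2+\frac19<1.06 .\qedhere
\]
\end{proof}

\section{Completing the proof}\label{sec_complete}

We first record the shape of $f_0$.

\begin{lemma}\label{shape}
The density $f_0$ satisfies
\begin{enumerate}
\item[\textup{(a)}] $f_0'-2f_0\ge0.14$ on $[-1.3,-0.8]$;
\item[\textup{(b)}] $f_0'\ge0.4$ on $[-0.8,-0.45]$;
\item[\textup{(c)}] $f_0''\le-1.3$ on $[-0.45,-0.1]$;
\item[\textup{(d)}] $f_0'\le-0.25$ on $[-0.1,0.17]$;
\item[\textup{(e)}] $f_0'+\frac34f_0\le-0.12$ on $[0.17,1.23]$;
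\item[\textup{(f)}] $f_0(0.4)-f_0(-0.8)\ge0.04$;
\item[\textup{(g)}] $f_0'\ge2f_0$ on $(-\infty,-1.3]$, and $f_0'\le-\frac34f_0$ on $[1.23,\infty)$.
\end{enumerate}
\end{lemma}

\begin{table}[ht]
\centering\small
\begin{tabular}{r|rrr|rrr}
$x$&$g_1$&$\ell_1$&$\ell_1'$&$g_2$&$\ell_2$&$\ell_2'$\\\hline
$-1.30$&0.0112&$-12.118$&&0.0090&$-6.119$\\
$-0.80$&0.2886&$-2.862$&&0.0738&$-2.673$\\
$-0.45$&0.4969&$-0.506$&&0.1443&$-1.253$\\
$-0.32$&0.5112&$0.051$&3.837&0.1653&$-0.848$&2.913\\
$-0.22$&0.4994&$0.405$&3.276&0.1775&$-0.570$&2.639\\
$-0.10$&0.4653&$0.765$&2.735&0.1866&$-0.271$&2.353\\
$0.17$&0.3466&$1.379$&&0.1855&$0.291$\\
$0.40$&0.2412&$1.755$&&0.1657&$0.677$\\
$0.85$&0.0970&$2.253$&&0.1066&$1.252$\\
$1.23$&0.0390&$2.524$&&0.0617&$1.610$
\end{tabular}
\caption{Values of \eqref{gj} and \eqref{ell}, rounded to the digits shown.}\label{tab2}
\end{table}

\begin{proof}
Write $g_j'=-\ell_jg_j$. With $y=x+a_j>0$,
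\begin{equation}\label{ell}
 \ell_j(x)=\frac{10}3+\frac3{2y}-\frac{c_j}{y^2},\qquad c_1=14.91075,\quad c_2=43.2 .
\end{equation}
For $x\le1.23$ we have $y\le c_j/4$. So $\ell_j'\ge\frac{13}8c_j/y^3>0$ and $-6c_j/y^4\le\ell_j''<0$, whence $(\ell_j'')^2\le4(\ell_j')^3$. In particular, $g_j$ is log-concave in this range. For any constant $c$, putting $z=1/(\ell_j-c)$, we have
\[
 \bigl(\log(g_j|\ell_j-c|)\bigr)''=-\ell_j'+\ell_j''z-(\ell_j')^2z^2\le0 .
\]
Consequently, if $\ell_j-c$ has the same sign at both ends of an interval, then $g_j|\ell_j-c|$ takes its minimum over that interval at one of the ends. We apply this using Table~\ref{tab2}.

In (a), the two terms $g_j(-\ell_j-2)$ are at least $0.11$ and $0.03$. In (b), the two terms $-g_j\ell_j$ are at least $0.25$ and $0.17$.

For (c), we have $-f_0''=\sum_jg_j(\ell_j'-\ell_j^2)$. Between consecutive rows of the table, $g_j$ is at least its smaller end value, $\ell_j'$ is at least its right end value, and $\ell_j^2$ is at most its larger end value. On the three intervals concerned, this gives the lower bounds $1.9$, $1.8$ and $1.35$.

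In (d), we have $g_1\ell_1\ge0.35$. Also $\ell_2\ge-0.272$, so $g_2\le0.187e^{0.272\cdot0.27}<0.21$ and $g_2\ell_2\ge-0.06$.

For (e), note that $g_2$ is decreasing on $[0.17,1.23]$, so $g_2(\ell_2-\frac34)$ is increasing as long as it is negative. On the intervals $[0.17,0.4]$, $[0.4,0.85]$ and $[0.85,1.23]$, the sum $\sum_jg_j(\ell_j-\frac34)$ is therefore at least
\[
 0.217-0.086,\qquad0.145-0.013,\qquad0.069+0.052,
\]
respectively.

Part (f) can be read from the table. For (g), we have $\ell_j\le-6$ when $-a_j<x\le-1.3$, and $\ell_j>\frac{10}3-c_j/y^2>1$ when $x\ge1.23$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $g$ be $f$ or any $f_k$. By Theorem~\ref{approx} and parts (a)--(f) of Lemma~\ref{shape},
\begin{gather}
 g'\ge2g\ \text{ on }[-1.3,-0.8],\qquad g'\le-\tfrac34g\ \text{ on }[0.17,1.23],\label{strips}\\
 \begin{gathered}
 g'>0\ \text{ on }[-0.8,-0.45],\qquad g''<0\ \text{ on }[-0.45,-0.1],\\
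 g'<0\ \text{ on }[-0.1,0.17],
 \end{gathered}\label{middle}
\end{gather}
and $g(0.4)>g(-0.8)$. In particular, $g$ first increases and then decreases on $[-0.8,0.4]$, so
\begin{equation}\label{flat}
 g\ge g(-0.8)\ \text{ on }[-0.8,0.4].
\end{equation}

We claim that for every $k\ge0$,
\begin{equation}\label{claim}
 f_k'\ge2f_k\ \text{ on }(-\infty,-0.8],\qquad f_k'\le-\tfrac34f_k\ \text{ on }[0.17,\infty).
\end{equation}
For $k=0$ this follows from \eqref{strips} and Lemma~\ref{shape}(g). Suppose that it holds for $k$. In view of \eqref{flat}, Corollary~\ref{tails} applies to $f_k$ with $a=-0.8$ and $b=0.17$. It gives the two inequalities for $f_{k+1}$ on $(-\infty,-1.3]$ and $[1.23,\infty)$. The two missing strips are supplied by \eqref{strips}. This proves the claim.

Letting $k\to\infty$, we see that $f$ also satisfies \eqref{claim}. Since $f>0$ everywhere~\cite{FJ2}, it follows using \eqref{middle} that $f'>0$ on $(-\infty,-0.45]$ and $f'<0$ on $[-0.1,\infty)$. In between, $f''<0$. Hence $f'$ has exactly one zero $x_*$, and $f''(x_*)<0$.

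From Table~\ref{tab2}, $f_0'(-0.32)>0.11$ and $-0.102<f_0'(-0.22)<-0.1$. By \eqref{close}, $x_*$ lies in $(-0.32,-0.22)$. Also $0.676<f_0(-0.22)<0.6772$, so by concavity $f_0<0.688$ on this interval. The bounds on $f(x_*)$ now follow from \eqref{close}.
\end{proof}

\section{Back to the point probabilities}\label{sec_discrete}

Consecutive point probabilities of $Q_n$ differ by about $n^{-2}$, which is far less than the error term in the local limit theorem of~\cite{BFR}. However, the decompositions in that paper are enough to control differences. We quote them from \cite[Lemmas~6 and~12]{BFR}. In each, $Q_n=A+B$, where $A$ is measurable with respect to some $\sigma$-algebra $\mathcal F$, and $c>0$ and $r_0$ are absolute constants.
\begin{enumerate}
\item[(D1)] Let $r$ be even with $r_0\le r\le cn$. There is a decomposition in which, with probability at least $1-e^{-cn/r}$, the conditional law of $B$ given $\mathcal F$ is that of a sum of at least $cn/r$ independent centred variables, each bounded by $4r$ and with variance at least $cr^2$.
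\item[(D2)] For large $n$ there is a decomposition in which, with probability at least $1-e^{-cn}$, the conditional law of $B$ given $\mathcal F$ is binomial, with at least $cn$ trials and success probability $2/3$.
\end{enumerate}

Write $\pi_n(x)=\Pr(Q_n=x)$, and let $\Delta$ denote the forward difference in $x$.

\begin{lemma}\label{diffs}
For each fixed $k\ge0$, uniformly in integers $x$,
\[
 n^{k+1}\Delta^k\pi_n(x)=f^{(k)}((x-q_n)/n)+o(1).
\]
\end{lemma}
\begin{proof}
We first show that $|\E e^{i\theta Q_n}|=O(e^{-c'n|\theta|})$ for $|\theta|\le\pi$, with some constant $c'>0$. We may assume that $n|\theta|$ is large.

If $|\theta|$ is below a small constant $\theta_0$, apply (D1) with an even $r$ satisfying $\frac1{16}\le r|\theta|\le\frac18$. If $X$ is one of the summands and $X'$ is an independent copy, then $|\theta(X-X')|\le1$, so
\[
 |\E e^{i\theta X}|^2=\E\cos\theta(X-X')\le1-\tfrac23\theta^2\Var X\le1-c/384 .
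\]
Since $n/r\ge8n|\theta|$, conditioning on $\mathcal F$ gives the bound. For $\theta_0\le|\theta|\le\pi$ use (D2), noting that $|1+2e^{i\theta}|/3$ is bounded away from $1$.

By Fourier inversion, with $y=(x-q_n)/n$,
\[
 n^{k+1}\Delta^k\pi_n(x)=\frac1{2\pi}\int_{-\pi n}^{\pi n}\bigl(n(e^{-is/n}-1)\bigr)^k\,\E e^{is(Q_n-q_n)/n}\,e^{-isy}\dd s .
\]
Apart from the factor $e^{-isy}$, the integrand converges pointwise to $(-is)^k\phi(s)$, and it is $O(|s|^ke^{-c'|s|})$. The result follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $y=(x-q_n)/n$, and let $n$ be large. By Theorem~\ref{th1}, \eqref{middle} and Lemma~\ref{diffs}, we have $\Delta\pi_n(x)>0$ for $-K\le y\le-0.32$ and $\Delta\pi_n(x)<0$ for $-0.22\le y\le K$. Also, $\Delta^2\pi_n(x)<0$ for $-0.45\le y\le-0.1$.

Let $m_n$ be the first $x$ with $y\ge-K$ and $\Delta\pi_n(x)\le0$. Then $\pi_n$ has the stated monotonicity, and $\pi_n(m_n)\ge\pi_n(m_n+1)$. As $x_*$ is the only zero of $f'$, Lemma~\ref{diffs} gives $(m_n-q_n)/n\to x_*$. Finally, for $|y|>K$ we have
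\[
 n\pi_n(x)\le\max\{f(-K),f(K)\}+o(1),
\]
and this maximum is less than $f(x_*)$. So $m_n$ is a most probable value.
\end{proof}

\section{Stronger shape properties}

Two properties would have implied unimodality for structural reasons: self-decomposability and log-concavity. The first fails. The following observation may well be known, but we have no reference for it.

\begin{proposition}\label{notID}
The law of $Q$ is not infinitely divisible.
\end{proposition}
\begin{proof}
Suppose that it is, with L\'evy measure $\nu$. Then $\log\E e^{tQ}\ge\int(e^{tx}-1-tx)\dd\nu(x)$. Janson~\cite{Janson} showed that $\log\E e^{tQ}\le e^t+O(t)$ as $t\to\infty$, so $\nu$ has no mass on $(1,\infty)$. Hence the cumulants of $Q$ satisfy $\kappa_5=\int x^5\dd\nu\le\int x^4\dd\nu=\kappa_4$. But their exact values (see~\cite{Henn,Cramer}) are
\[
 \kappa_4=\tfrac{937}9-96\zeta(4)=0.208\ldots,\qquad\kappa_5=768\zeta(5)-\tfrac{85981}{108}=0.240\ldots.\qedhere
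\]
\end{proof}

We have not been able to decide whether $f$ is log-concave. That would require each set $\{x:f'(x)\ge\theta f(x)\}$, $\theta\in\RR$, to be a half-line, and Theorem~\ref{th1} establishes this for $\theta=0$. Lemma~\ref{core} is available for every slope. For steep slopes, however, the strips that it loses lie far out in the tails, where the additive estimate of Theorem~\ref{approx} cannot restore them.

\end{document}
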